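\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Thin absorbing layers and uniform stabilization of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave is damped with strength $1/\eps$ in a layer of thickness $\eps$ along the boundary. Under the geometric control condition its energy is shown to decay exponentially with constants independent of $\eps$, in every dimension. This answers the question of uniform decay left open by Joly in dimensions two and higher. It follows that bounded complete orbits of the subcritical semilinear equation converge in the energy norm to those of the equation damped on the boundary.
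\end{abstract}
\noindent{\bf AMS Subject} 35L05, 35B40, 35B25, 93D15

\section{Introduction}

An absorbing wall can be described at two levels of detail. Up close it is a rigid backing covered by a thin and strongly dissipative coating. From a distance it is a surface with an impedance. Let $M$ be the region occupied by the wave, let $x$ be the distance to $\partial M$, and let $y$ be the nearest boundary point. The first description is
\begin{equation}\label{layer}
u_{tt}+a_\eps u_t=\Delta u-u\ \hbox{ in }M,\qquad \partial_\nu u=0\ \hbox{ on }\partial M,\qquad a_\eps=\eps^{-1}\gamma(y)\mathbf 1_{\{x<\eps\}},
\end{equation}
where $\gamma\ge0$, and the second is
\begin{equation}\label{wall}
u_{tt}=\Delta u-u\ \hbox{ in }M,\qquad \partial_\nu u+\gamma u_t=0\ \hbox{ on }\partial M.
\end{equation}
Solutions of \eqref{layer} converge to solutions of \eqref{wall} on bounded time intervals, see \cite{Joly}, \cite{JR}. To compare the two models for large times one needs the semigroups $S_\eps(t)$ of \eqref{layer} to satisfy
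\begin{equation}\label{UED}
\|S_\eps(t)\|\le Ce^{-\lambda t},\qquad\hbox{with $C$ and $\lambda>0$ independent of $\eps$.}
\end{equation}

Joly \cite{Joly}, \cite{Joly2} singled out \eqref{UED}, under the name (UED), as the property on which this comparison depends. He established it on an interval and deduced that the attractors of the semilinear problems converge in the energy space. In higher dimensions he proved upper semicontinuity of the attractors in the weaker spaces $H^{1-s}\times H^{-s}$, $s>0$, and the general validity of \eqref{UED} was left open. To our knowledge it has remained so.

For fixed $\eps$, and for the limit problem, exponential decay is governed by the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. This does not give \eqref{UED}, because the convergence of the semigroups is only strong. Waves shorter than $\eps$ see the layer as a bulk medium. At grazing incidence they can bounce off it or travel inside it, and Neumann traces of such waves are not controlled by the energy \cite{Tataru}.

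The purpose of this paper is to prove \eqref{UED} under the geometric control condition. The region $M$ is any smooth compact connected manifold with boundary, and the coefficient $\gamma$ is Lipschitz and may vanish on part of the boundary. We obtain:
\begin{itemize}
\item Exponential decay that is uniform over a class of layers of variable strength and thickness.
\item Observability of undamped waves from the layer, with time and constant independent of $\eps$.
\item Convergence of solutions of \eqref{layer} to solutions of \eqref{wall}, uniformly on $0\le t<\infty$.
\item Upper semicontinuity of attractors in the energy norm for subcritical nonlinearities.
\end{itemize}
In particular \eqref{UED} holds with $\gamma=1$ in every smooth bounded domain of $\R^d$.

The analysis regards the damping force as a source that is integrable across the layer, with values in $L^2(\partial M)$. The main estimate is lemma \ref{trace}. It bounds the normal derivative of a wave of length $h$ on every surface parallel to the boundary, whatever the ratio of $\eps$ to $h$. With this bound the singular damping drops out of the transport equation for the defect measure. Multipliers that vanish on the boundary and vary on the scale $h^{2/3}$ give the estimate and also control diffracted waves.

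Terms concentrating at the boundary have been studied for elliptic equations in \cite{AJR}. The corresponding limit for exact controls under Dirichlet conditions is due to Fabre and Puel \cite{Fabre}, \cite{FP}. We use the method of defect measures as developed in \cite{GL}, \cite{Lebeau}, \cite{BG}, \cite{BL}, see also \cite{CR}. Lemma \ref{trace} is a version, for singular sources, of the restriction bounds of Tataru \cite{Tataru} and of Christianson, Hassell and Toth \cite{CHT}. Lemma \ref{ray} is a variant of the propagation theorems of \cite{MS} and \cite{BDL}. Its proof uses Ambrosio's superposition principle, whose relevance at a boundary is pointed out in \cite{BDL}.

Section \ref{s:model} describes the equation and its rays, and section \ref{s:results} states the results. Well posedness is recalled in section \ref{s:exist}. Uniform decay is reduced to a high frequency estimate in section \ref{s:reduce}, and that estimate is proved in sections \ref{s:trace} and \ref{s:measure}. The consequences are derived in section \ref{s:limit}, and section \ref{s:concl} concludes.

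\section{Waves with an absorbing layer}\label{s:model}

Let $M$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$ with boundary $Y\neq\emptyset$. We write $Y=Y_N\cup Y_D$, where $Y_N$ and $Y_D$ are disjoint unions of components of $Y$ and $Y_D$ may be empty. We regard $M$ as part of a closed Riemannian manifold $\widetilde M$. Fix $x_0>0$ such that normal coordinates $(x,y)\in[-x_0,x_0]\times Y$ are defined, with $M$ given by $x\ge0$. The metric is then $dx^2+g_x$ and the volume element is $J(x,y)\,dx\,dy$, with $J(0,y)=1$.

\subsection{Equation of motion}
Set $V=\{u\in H^1(M):u=0\hbox{ on }Y_D\}$ and $\|u\|_V^2=\int_M|\nabla u|^2+|u|^2$. The energy space is $X=V\times L^2(M)$. For bounded $a\ge0$ we denote by $S_a(t)$ the semigroup on $X$ that gives $(u,u_t)$ for
\begin{equation}\label{eq}
u_{tt}+au_t=\Delta u-u\ \hbox{ in }M,\qquad\partial_\nu u=0\ \hbox{ on }Y_N,\qquad u=0\ \hbox{ on }Y_D.
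\end{equation}

\subsection{Ray geometry}
Let $p=|\zeta|^2-1$ for covectors $\zeta\in T^*\widetilde M$, and let $\Sigma$ be the compact set of points of $\{p=0\}$ lying over $M$. Near $Y$ we write $\zeta=(\xi,\eta)$, so that
\begin{equation}\label{Hp}
p=\xi^2-r(x,y,\eta),\qquad r=1-|\eta|^2_{g_x},\qquad
H_p=2\xi\partial_x+(\partial_xr)\partial_\xi-\partial_\eta r\cdot\partial_y+\partial_yr\cdot\partial_\eta .
\end{equation}
A point of $\Sigma$ with $x=0$ is \emph{transversal} if $\xi\ne0$ and \emph{glancing} if $\xi=0$.

A \emph{ray} is a generalized bicharacteristic in the sense of \cite{MS}, \cite[Section 24.3]{Hormander}. It is a curve in $\Sigma$ that meets transversal points only at isolated times, when $\xi$ jumps from $-\sqrt r$ to $\sqrt r$. At all other times it is differentiable. Its derivative is $H_p-(\partial_xr)\partial_\xi$ at glancing points with $\partial_xr\le0$, and is $H_p$ elsewhere. A point of $\Sigma$ over $Y$ is \emph{nondiffractive} if the integral curve of $H_p$ in $T^*\widetilde M$ through it does not stay over $M$ on any time interval $(-s,s)$.

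\section{Uniform decay and convergence to the boundary damped equation}\label{s:results}

Fix $\Lambda\ge1$ and a continuous function $\theta:Y\to[0,x_0/2]$ that vanishes on $Y_D$. The active part of the boundary is $\Gamma=\{\theta>0\}$.

\begin{hypothesis}[Geometric control]\label{GCC}
There is $T_0>0$ such that every ray defined on an interval of length $T_0$ passes through a nondiffractive point over $\Gamma$.
\end{hypothesis}

This is the condition of \cite{BLR} for the limit problem. No assumption is made on the order of contact of rays with the boundary. The hypothesis holds when $M$ is a smooth bounded domain of $\R^d$ and $\Gamma=Y$, since a ray without nondiffractive points is then a straight segment.

\begin{definition}\label{class}
The class $\mathcal D(\theta,\Lambda)$ consists of all $a\in L^\infty(M)$ for which there are $\eps\in(0,1]$ and a bounded Borel function $b\ge0$, vanishing outside $\{x\le x_0/2\}$, such that
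\begin{align}
&\Lambda^{-1}b\le a\le b,\qquad \int_0^{x_0}\sup_{y\in Y}b(x,y)\,dx\le\Lambda,\label{D1}\\
&\int_0^{x_0}|b(x,y)-b(x,y')|\,dx\le\Lambda\dist(y,y')\quad\hbox{for $y,y'$ in the same component of $Y$},\label{D2}\\
&a(x,y)\ge\theta(y)/\eps\quad\hbox{for }0<x<\eps\theta(y).\label{D3}
\end{align}
\end{definition}

The main result is the following.

\begin{theorem}[Uniform decay]\label{main}
Assume hypothesis \ref{GCC}. There is $\lambda>0$, depending only on $M$, $Y_D$, $\theta$ and $\Lambda$, such that
\[
\|S_a(t)\|_{X\to X}\le e^{\pi/2}e^{-\lambda t}\qquad\hbox{for all }t\ge0\hbox{ and all }a\in\mathcal D(\theta,\Lambda).
\]
\end{theorem}

\begin{theorem}[Uniform observability]\label{obs}
Assume hypothesis \ref{GCC}. There is $T>0$ such that for every $a\in\mathcal D(\theta,\Lambda)$ and every finite energy solution $u$ of \eqref{eq} with zero damping,
\[
\|(u,u_t)(0)\|_X^2\le4\int_0^T\!\!\int_Ma|u_t|^2 .
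\]
\end{theorem}

We next describe the limit of vanishing thickness. Let $\rho(s,y)\ge0$ be a bounded Borel function on $(0,\infty)\times Y$ that vanishes for large $s$ and for $y\in Y_D$. Put
\begin{equation}\label{profile}
a_\eps(x,y)=\eps^{-1}\rho(x/\eps,y),\qquad\gamma(y)=\int_0^\infty\rho(s,y)\,ds .
\end{equation}
We call $\rho$ \emph{admissible} if $y\mapsto\rho(\cdot,y)$ is Lipschitz with values in $L^1(0,\infty)$, and there is $c>0$ with $\rho(s,y)\ge c\gamma(y)$ for $s<c\gamma(y)$. After decreasing $c$, all $a_\eps$ with $\eps$ small belong to a single class $\mathcal D(c\gamma,\Lambda)$. For Lipschitz $\gamma$ this covers the layer of variable strength in \eqref{layer}, and also the layer of variable thickness $\eps^{-1}\mathbf 1_{\{x<\eps\gamma(y)\}}$. Thus theorem \ref{main} gives \eqref{UED} whenever $\{\gamma>0\}$ satisfies hypothesis \ref{GCC}.

\begin{lemma}\label{forms}
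There is a constant $C$ such that $\int_Ma|\varphi|^2\le C\|\varphi\|_V^2$ for all $a\in\mathcal D(\theta,\Lambda)$ and $\varphi\in V$. For the family \eqref{profile} and $\varphi,\psi\in V$,
\[
\Big|\int_Ma_\eps\varphi\bar\psi-\int_Y\gamma\varphi\bar\psi\,dy\Big|\le C\eps^{1/2}\|\varphi\|_V\|\psi\|_V .
\]
\end{lemma}

Write $S_\eps=S_{a_\eps}$, and let $S_0$ be the semigroup of \eqref{wall}, with the Dirichlet condition kept on $Y_D$. In the next two theorems $\rho$ is admissible and $\Gamma=\{\gamma>0\}$ satisfies hypothesis \ref{GCC}.

\begin{theorem}\label{conv}
For every $U\in X$ we have $\sup_{t\ge0}\|S_\eps(t)U-S_0(t)U\|_X\to0$ as $\eps\to0$.
\end{theorem}

Now add a term $f(u)$ to the right hand side of the wave equation and consider real solutions. Here $f$ is continuous and $|f(s)|\le C(1+|s|^m)$, with $m\ge1$ and $(d-2)m<d$. For $\eps\ge0$ let $\mathcal K_\eps(R)$ be the set of values $U(0)$ of mild solutions $U\in C(\R;X)$ with $\sup_t\|U(t)\|_X\le R$.

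\begin{theorem}\label{attr}
For every $R>0$ we have $\sup_{U\in\mathcal K_\eps(R)}\dist_X(U,\mathcal K_0(R))\to0$ as $\eps\to0$.
\end{theorem}

If the global attractors exist and lie in a fixed ball, they equal $\mathcal K_\eps(R)$ for large $R$. Theorem \ref{attr} then says that they are upper semicontinuous in $X$. The proofs are given in sections \ref{s:exist} through \ref{s:limit}.

\section{Existence and uniqueness}\label{s:exist}

We first prove lemma \ref{forms}. It follows by averaging traces over parallel surfaces, as is done for concentrating potentials in \cite{AJR} and for layers of body force in \cite[Lemma 3.1]{LJ}. For $0\le x\le x_0$ we have
\[
\|\varphi(x,\cdot)\|_{L^2(Y)}\le C\|\varphi\|_V,\qquad\|\varphi(x,\cdot)-\varphi(0,\cdot)\|_{L^2(Y)}\le Cx^{1/2}\|\varphi\|_V .
\]
The first inequality and \eqref{D1} give the first claim. The second claim follows from both inequalities on writing
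\[
\int_Ma_\eps\varphi\bar\psi=\iint\rho(s,y)\,(J\varphi\bar\psi)(\eps s,y)\,dy\,ds .
\]

Let $L:V\to V'$ be the Riesz isomorphism, which is the weak form of $1-\Delta$. The forms $\int_Ma\varphi\bar\psi$ and $\int_Y\gamma\varphi\bar\psi$ each define a bounded nonnegative operator $D:V\to V'$. Set
\[
A(u_0,u_1)=(u_1,-Lu_0-Du_1)
\]
on the pairs in $V\times V$ for which $Lu_0+Du_1\in L^2(M)$. Then $\re(AU,U)_X=-\ip{Du_1}{u_1}\le0$. By the Lax--Milgram lemma,
\begin{equation}\label{res1}
(1-A)^{-1}(e_0,e_1)=(u_1+e_0,u_1),\qquad u_1=(1+L+D)^{-1}(e_1-Le_0).
\end{equation}
Hence $A$ generates a contraction semigroup. This defines $S_a$, with generator $A_a$, and $S_0$.

\section{Reduction to high frequencies}\label{s:reduce}

For real $\tau$ put $P_a(\tau)=L-\tau^2+i\tau a:V\to V'$. If $P_a(\tau)u\in L^2(M)$, then $u$ lies in $H^2(M)$ and satisfies the boundary conditions in \eqref{eq}. Theorem \ref{main} is deduced here from the following lemma.

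\begin{lemma}\label{high}
Assume hypothesis \ref{GCC}. There are $\tau_0\ge1$ and $C$ such that
\[
|\tau|\,\|u\|_{L^2(M)}\le C\|P_a(\tau)u\|_{L^2(M)}
\]
whenever $a\in\mathcal D(\theta,\Lambda)$, $|\tau|\ge\tau_0$, $u\in V$ and $P_a(\tau)u\in L^2(M)$.
\end{lemma}

We use Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{Wei}. It states that if $A$ generates a contraction semigroup on a Hilbert space and
\begin{equation}\label{lower}
\|(A-i\tau)U\|\ge\lambda\|U\|\qquad\hbox{for all $\tau\in\R$ and all $U$ in the domain of $A$},
\end{equation}
then $\|e^{tA}\|\le e^{\pi/2-\lambda t}$. So it suffices to prove \eqref{lower} for $A_a$ with $\lambda$ independent of $a$.

Let $|\tau|\ge\tau_0$. The operator $P=P_a(\tau)$ is a compact perturbation of $L$ and is injective, so it is invertible. Its adjoint is $P_a(-\tau)$. Lemma \ref{high}, the identity $\|u\|_V^2=\tau^2\|u\|_{L^2}^2+\re\ip{Pu}{u}$ and duality give
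\[
|\tau|\|P^{-1}\|_{L^2\to L^2}+\|P^{-1}\|_{L^2\to V}+\|P^{-1}\|_{V'\to L^2}+|\tau|^{-1}\|P^{-1}\|_{V'\to V}\le C .
\]
Suppose $(A_a-i\tau)(u_0,u_1)=(e_0,e_1)$. Then $u_1=i\tau u_0+e_0$ and
\[
Pu_0=-e_1-(a+i\tau)e_0=-e_1-(i\tau)^{-1}(P-L)e_0 .
\]
Therefore
\[
u_0=-P^{-1}e_1-(i\tau)^{-1}(e_0-P^{-1}Le_0),\qquad u_1=-i\tau P^{-1}e_1+P^{-1}Le_0,
\]
and \eqref{lower} follows for $|\tau|\ge\tau_0$.

Suppose next that \eqref{lower} fails for $|\tau|\le\tau_0$. Then there are $a_n\in\mathcal D(\theta,\Lambda)$, $\tau_n\to\tau$ and unit vectors $U_n=(u_0^n,u_1^n)$ with $(A_{a_n}-i\tau_n)U_n\to0$. Dissipativity gives $\int a_n|u_1^n|^2\to0$, so $a_nu_1^n\to0$ in $V'$ by lemma \ref{forms}. Hence
\[
u_1^n-i\tau_nu_0^n\to0\ \hbox{ in }V,\qquad Lu_0^n+i\tau_nu_1^n\to0\ \hbox{ in }V'.
\]
By Rellich's theorem a subsequence of $u_1^n$ converges in $L^2$. These two relations then give $u_0^n\to u$ and $u_1^n\to i\tau u$ in $V$, where $u\ne0$ and $Lu=\tau^2u$. In particular $\tau\neq0$, and lemma \ref{forms} gives $\int a_n|u|^2\to0$.

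We may assume that the numbers $\eps_n$ in \eqref{D3} converge. If their limit is positive, then $u$ vanishes on an open set. If it is zero, then $u=\partial_\nu u=0$ on the nonempty open subset $\Gamma$ of $Y_N$. In both cases unique continuation for the eigenfunction $u$ gives $u=0$. This contradiction proves theorem \ref{main}, given lemma \ref{high}.

\section{Traces on parallel surfaces}\label{s:trace}

Suppose that lemma \ref{high} is false. By complex conjugation we may take $\tau>0$, and we set $h=1/\tau$. We obtain a sequence, whose index is suppressed, with $h\to0$, $a\in\mathcal D(\theta,\Lambda)$, and $u\in H^2(M)$ satisfying the boundary conditions and
\begin{equation}\label{quasi}
(-h^2\Delta-1+iha)u=he,\qquad\|u\|_{L^2(M)}=1,\qquad\|e\|_{L^2(M)}\to0 .
\end{equation}
Multiplying by $\bar u$ and taking real and imaginary parts gives
\begin{equation}\label{diss}
\|h\nabla u\|_{L^2(M)}\le C,\qquad\int_Mb|u|^2\le\Lambda\int_Ma|u|^2\to0 .
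\end{equation}

Near the boundary we work on one component at a time, and still call it $Y$. In this section and the next, $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(Y)$, primes denote derivatives in $x$, and integrals in $x$ are over $(0,x_0)$ unless indicated.

Put $w=J^{1/2}u$. We have $J^{1/2}\Delta J^{-1/2}=\partial_x^2+L_x$, where $L_x$ is a smooth family of self adjoint elliptic operators on $L^2(Y)$. The operator $R(x)=1+h^2L_x$ has semiclassical principal symbol $r$, and
\begin{equation}\label{ode}
h^2w''+Rw=hG,\qquad G=iaw-J^{1/2}e .
\end{equation}
The boundary condition is either $w(0)=0$ or $w'(0)=\frac12J'(0)w(0)$. We have
\begin{equation}\label{basic}
\int(\|w\|^2+\|hw'\|^2)\,dx\le C,\qquad\int_Y\sup_x|w(x,y)|^2\,dy\le\frac Ch,\qquad\int\|G\|\,dx\to0 .
\end{equation}
The second bound follows from the first by the Sobolev inequality in $x$. The third follows from $\|aw\|\le(\sup_yb)^{1/2}\|\sqrt b\,w\|$, Cauchy's inequality, \eqref{D1} and \eqref{diss}.

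Let $\mathcal S=C_c^\infty([0,x_0)\times T^*Y;\R)$. For $q\in\mathcal S$ let $Q=Q(x)$ be a self adjoint semiclassical quantization of $q(x,\cdot)$ on $Y$, see \cite[Chapters 4 and 14]{Zworski}. Uniformly in $x$ and $h$, the operator $Q$ maps $L^2(Y)$ to every semiclassical Sobolev space. The kernels of $Q$, $Q^2$ and $RQ$ are bounded by
\begin{equation}\label{kernel}
C_Nh^{1-d}(1+\dist(y,y')/h)^{-N}\qquad\hbox{for every }N.
\end{equation}
From now on constants may depend on $q$. The function $v=Qw$, extended by zero for $x\ge x_0$, solves
\begin{equation}\label{odev}
h^2v''+Rv=h\widetilde G,\qquad\widetilde G=QG+B,\qquad B=2Q'hw'+hQ''w+h^{-1}[R,Q]w .
\end{equation}
From \eqref{basic} we see that $\int\|B\|^2dx\le C$ and $\int\|\widetilde G\|\,dx\le C$, and that
\begin{equation}\label{bc}
v(0)=0\ \hbox{ on $Y_D$},\qquad\|hv'(0)\|\le Ch^{1/2}\ \hbox{ on $Y_N$}.
\end{equation}

Set $E=\|hv'\|^2+\ip{Rv}v$. Equation \eqref{odev} gives
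\begin{equation}\label{id1}
E'=\ip{R'v}v+2\re\ip{\widetilde G}{hv'},\qquad(\im\ip{hv'}v)'=\im\ip{\widetilde G}v,
\end{equation}
and also $(h\re\ip{hv'}v)'=\|hv'\|^2-\ip{Rv}v+h\re\ip{\widetilde G}v$. Let $\phi(x)$ be smooth and real with $\phi(0)=0$. Integrating the derivative of $\phi E+h\phi'\re\ip{hv'}v$ yields the multiplier identity
\begin{equation}\label{mult}
\begin{aligned}
\int\Big(2\phi'\|hv'\|^2+h\phi''\re\ip{hv'}v+\phi\ip{R'v}v&+\re\ip{\widetilde G}{2\phi hv'+h\phi'v}\Big)dx\\
&=-h\phi'(0)\re\ip{hv'(0)}{v(0)} .
\end{aligned}
\end{equation}

We need one estimate with constant coefficients.

\begin{lemma}\label{const}
Let $T$ be a self adjoint elliptic differential operator on $Y$, and let $z\in H^2(0,\infty;C^\infty(Y))$ vanish for large $x$. Then
\[
\sup_x\|z'(x)\|\le\int_0^\infty\|z''+Tz\|\,dx+\|z'(0)\| .
\]
If $z(0)=0$ the last term can be omitted.
\end{lemma}

\begin{proof}
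For every real $\kappa$ the operator $\partial_x^2+\kappa$ has a fundamental solution whose derivative is bounded by $1/2$. One takes $\sin(\sqrt\kappa|x|)/(2\sqrt\kappa)$, $|x|/2$, or $-e^{-\sqrt{-\kappa}|x|}/(2\sqrt{-\kappa})$, according to the sign of $\kappa$. Let $z_j$ be a coefficient of $z$ in an eigenbasis of $T$, with eigenvalue $\kappa$, and put $k_j=z_j''+\kappa z_j$. The even extension of $z_j$ has compact support, so it is the convolution of the fundamental solution with $k_j(|x|)+2z_j'(0)\delta_0$. Thus $|z_j'|\le\int_0^\infty|k_j|\,dx+|z_j'(0)|$. If $z(0)=0$ we use the odd extension and there is no Dirac mass. Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{trace}
For each $q\in\mathcal S$ we have $\sup_x\|hv'(x)\|\le C$ and $\sup_x\|v(x)\|\le Ch^{-1/3}$.
\end{lemma}

\begin{proof}
Put $\ell=h^{2/3}$ and $K=\sup_x\|hv'(x)\|$, which is finite for each $h$. On an interval $I=(x,x+\ell)$ we have
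\begin{equation}\label{supv}
\|v(x)\|^2\le\ell^{-1}\int_I\|v\|^2+2\int_I\|v\|\|v'\|\le C\ell^{-1}+Ch^{-1}K\ell^{1/2}\le Ch^{-2/3}(1+K).
\end{equation}

Fix $x_*\ge0$ in the support of $v$. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Apply \eqref{mult} with
\[
\phi(x)=\ell^{-1}\int_0^x\chi((s-x_*)/\ell)\,ds,\qquad0\le\phi\le4 .
\]
The boundary term is $O(h^{1/3})$ by \eqref{bc} and \eqref{basic}, and the term containing $R'$ is $O(1)$. The term containing $\phi''$ is at most $Ch\ell^{-2}K\ell^{1/2}=CK$. The source term is at most $C(K+h^{1/3}\sup\|v\|)\le C(1+K)$. Therefore
\begin{equation}\label{avg}
\ell^{-1}\int_I\|hv'\|^2dx\le C(1+K),\qquad\hbox{where now }I=\{x>0:|x-x_*|<\ell\}.
\end{equation}

Next apply lemma \ref{const} to $z=\chi(2(x-x_*)/\ell)\,v$ with $T=h^{-2}R(x_*)$. On $I$ we have $\|(R(x)-R(x_*))v\|\le C\ell\|w\|$, because $Q$ is smoothing. Hence
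\[
\|hv'(x_*)\|\le C\int_I\Big(\|\widetilde G\|+\frac\ell h\|w\|+\frac1\ell\|hv'\|+\frac h{\ell^2}\|v\|\Big)dx+\|hz'(0)\|,
\]
where the last term is absent on $Y_D$. Since $\ell^{3/2}=h$, Cauchy's inequality and \eqref{avg} bound the integral by $C(1+K)^{1/2}$. On $Y_N$, \eqref{bc} and \eqref{supv} give
\[
\|hz'(0)\|\le Ch^{1/2}+Ch^{1/3}\|v(0)\|\le C(1+K)^{1/2}.
\]
The constants do not depend on $x_*$, so $K\le C(1+K)^{1/2}$. Thus $K\le C$, and \eqref{supv} gives the second bound.
\end{proof}

The next lemma shows that the damping force does not contribute to the limits of \eqref{id1} and \eqref{mult}.

\begin{lemma}\label{small}
For each $q\in\mathcal S$,
\[
\int\|QG\|\big(\|hv'\|+h^{1/3}\|v\|\big)dx\to0,\qquad\int|\ip{QG}v|\,dx\to0,\qquad\ip{hv'(0)}{v(0)}\to0 .
\]
\end{lemma}

\begin{proof}
The first and third limits follow from lemma \ref{trace}, \eqref{basic} and \eqref{bc}. In the second, the contribution of $e$ tends to zero, and the rest is bounded by
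\[
|\ip{aw}{Q^2w}|\le\|\sqrt b\,w\|\,\|\sqrt b\,Q^2w\|\le\|\sqrt b\,w\|\big(C\|\sqrt b\,w\|+\|[\sqrt b,Q^2]w\|\big).
\]
By \eqref{diss} it suffices to bound $\int\|[\sqrt b,Q^2]w\|^2dx$. Let $k(y,y')$ be the function \eqref{kernel} with $N=d+1$. Then $\int_Yk\,dy'\le C$ and $\int_Yk\dist(y,y')\,dy\le Ch$. Cauchy's inequality and $|\sqrt s-\sqrt t|^2\le|s-t|$ give
\[
|[\sqrt b,Q^2]w(x,y)|^2\le C\int_Yk(y,y')\,|b(x,y)-b(x,y')|\,\sup_s|w(s,y')|^2\,dy' .
\]
Integrate first in $x$, using \eqref{D2}, and then in $y$. The result is at most $Ch\int_Y\sup_s|w|^2dy'$, which is bounded by \eqref{basic}.
\end{proof}

\section{Propagation of the defect measure}\label{s:measure}

Extend $u$ by zero to $\widetilde M$. Along a subsequence it has a semiclassical defect measure $\mu\ge0$ on $T^*\widetilde M$, carried by the points over $M$, see \cite{GL}, \cite[Chapter 5]{Zworski}. Extension by zero is bounded from $H^1_h(M)$ to $H_h^{1/4}(\widetilde M)$ uniformly in $h$, where $H^s_h$ denotes the semiclassical Sobolev space. So no mass escapes to infinite frequency and $\mu$ is a probability measure.

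At distance greater than $x_0/2$ from the boundary $a$ vanishes. There the interior theory shows that $\mu$ is carried by $\Sigma$ and is invariant under $H_p$. The following lemmas describe $\mu$ near the boundary.

\begin{lemma}\label{limits}
The measure $\mu$ is carried by $\Sigma$. For $q_1,q_2\in\mathcal S$ and $j,k\in\{0,1\}$,
\[
\int\ip{Q_1(h\partial_x)^jw}{Q_2(h\partial_x)^kw}\,dx\to\int q_1q_2(i\xi)^j(-i\xi)^k\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $z_0$ and $z_1$ be the extensions of $v$ and $hv'$ by zero to $x<0$. Then
\[
h\partial_xz_0=z_1+hv(0)\delta_0,\qquad h\partial_xz_1=-Rz_0+h\widetilde G+h^2v'(0)\delta_0 .
\]
The norm in $H_h^{-1}(\R;L^2(Y))$ of an $L^2(Y)$ valued measure is at most $Ch^{-1/2}$ times its total variation. By lemma \ref{trace}, all terms on the right other than $z_1$ and $Rz_0$ therefore tend to zero in this space.

Put $\chi_N=\chi(hD_x/N)$, with $\chi$ as before and $N\ge1$. Since $z_1$ and $Rz_0$ are bounded in $L^2$, we obtain in $L^2(\R\times Y)$
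\[
\limsup_{h\to0}\|(1-\chi_N)z_j\|_{L^2}\le C/N,\qquad\chi_N(z_1-h\partial_xz_0)\to0,\qquad\chi_N(h^2\partial_x^2+R)z_0\to0 .
\]
After $q$ is extended smoothly to $x<0$, $\chi_NQ$ is a pseudodifferential operator in all variables with compactly supported symbol $\chi(\xi/N)q$. The third relation thus shows that $qp=0$ on $\supp\mu$. The first two, with $Qhw'=hv'-hQ'w$, give the stated limits on letting $h\to0$ and then $N\to\infty$.
\end{proof}

Up to an error $O(h)$ in $L^2$, the term $B$ in \eqref{odev} is obtained from $w$ by a first order operator in $h\partial_x$ with tangential coefficients. Its symbol is $2i\xi\partial_xq-i\{r,q\}=iH_pq$. Lemma \ref{limits} gives, for smooth $\phi(x)$,
\begin{equation}\label{Blim}
\int\ip Bv\,dx\to i\int qH_pq\,d\mu,\qquad2\int\phi\ip B{hv'}\,dx\to\int\phi\,\xi H_p(q^2)\,d\mu .
\end{equation}

\begin{lemma}\label{inv}
Let $F$ be a smooth function on $T^*M$ that does not depend on $\xi$ when $x=0$. Then $\int H_pF\,d\mu=0$.
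\end{lemma}

\begin{proof}
Integrate the second identity in \eqref{id1}. Lemma \ref{small} and \eqref{Blim} give $\int H_p(q^2)\,d\mu=0$. Passing to the limit in \eqref{mult} with $\phi(x)=x$ gives
\[
0=\int\big(2\xi^2q^2+xq^2\partial_xr+x\xi H_p(q^2)\big)d\mu=\int H_p(x\xi q^2)\,d\mu .
\]
Every element of $\mathcal S$ is a difference of two squares of elements of $\mathcal S$. So the claim holds for $F=q_0+x\xi q_1$ with $q_0,q_1\in\mathcal S$.

By a partition of unity and a cutoff away from $\Sigma$, it remains to treat $F$ with compact support in $\{0\le x<x_0\}$. Its Bernstein polynomials in $\xi\in[-2,2]$ have coefficients in $\mathcal S$ and converge to $F$ in $C^1$. They do not depend on $\xi$ when $x=0$. Replacing $\xi^2$ by $r$ changes such a polynomial by a smooth multiple of $p$, which does not affect its derivative along $H_p$ on $\Sigma$. The result has the form $q_0+x\xi q_1$.
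\end{proof}

\begin{lemma}\label{null}
The set $\mathcal N=\{x=0,\ \xi\ne0\}\cup\{x=0,\ \xi=0,\ \partial_xr>0\}$ satisfies $\mu(\mathcal N)=0$.
\end{lemma}

\begin{proof}
Lemmas \ref{trace} and \ref{limits} give $\int q^2\chi(x/\delta)^2\xi^2d\mu\le C\delta$ for each $q\in\mathcal S$. Letting $\delta\to0$ shows that the first set is null.

For the second set, fix $c_0>0$ and take $q\in\mathcal S$ supported in $\{\partial_xr\ge c_0\}$. We claim that
\begin{equation}\label{poscomm}
\int q^2d\mu\le C_1\Big|\int\xi H_p(q^2)\,d\mu\Big|,\qquad\hbox{with $C_1$ depending only on $c_0$.}
\end{equation}
Fix $\psi\in C_c^\infty([0,2))$, real and constant on $[0,1]$, with $\int_0^\infty\psi^2=1$ and $\psi(0)\ne0$. Apply \eqref{mult} with
\[
\phi(x)=\int_0^{x/\ell}\psi^2(s)\,ds,\qquad\ell=Nh^{2/3},
\]
where $N$ is a large constant. By lemma \ref{small} the boundary term and the terms containing $QG$ tend to zero. The term containing $h\phi'\ip Bv$ is $O(h^{1/3})$. Since $\phi=1$ for $x\ge2\ell$, lemma \ref{trace} gives
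\[
\int(1-\phi)|\ip B{hv'}|\,dx\le C\ell^{1/2}\to0 .
\]
So the source term in \eqref{mult} converges to $\int\xi H_p(q^2)\,d\mu$.

The sharp G\aa rding inequality gives $\ip{R'v}v\ge c_0\|v\|^2-Ch\|w\|^2$. Moreover $\psi'(x/\ell)^2\le C_\psi\phi(x)$, because $\psi'=0$ on $[0,1]$. Thus
\[
h|\phi''|\,\|hv'\|\|v\|\le\phi'\|hv'\|^2+h^2\ell^{-3}\psi'(x/\ell)^2\|v\|^2\le\phi'\|hv'\|^2+C_\psi N^{-3}\phi\|v\|^2 .
\]
Choose $N$ with $C_\psi N^{-3}\le c_0/2$. Then \eqref{mult} yields
\[
\limsup_{h\to0}\int\Big(\phi'\|hv'\|^2+\frac{c_0}2\phi\|v\|^2\Big)dx\le-\int\xi H_p(q^2)\,d\mu .
\]
We have $\phi\ge\psi(0)^2/2$ for $x\ge\ell/2$ and $\phi'=\psi(0)^2/\ell$ for $x\le\ell$. Poincar\'e's inequality on $(0,\ell)$ therefore gives
\[
\int\|v\|^2dx\le C\int\phi\|v\|^2dx+CN^3\int\phi'\|hv'\|^2dx,
\]
with $C$ depending only on $\psi$. This proves \eqref{poscomm}.

Now take $q=q_0\,\chi(r/\delta)$, with $q_0\in\mathcal S$ supported in $\{\partial_xr\ge c_0\}$. On $\Sigma$ we have $\xi^2=r$ and $H_pr=2\xi\partial_xr$, so
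\[
\xi H_p(q^2)=\xi\,\chi(r/\delta)^2H_p(q_0^2)+2q_0^2\,\partial_xr\,\frac r\delta\,(\chi^2)'(r/\delta).
\]
This is bounded and tends to zero pointwise as $\delta\to0$. Dominated convergence in \eqref{poscomm} gives $\int_{\{\xi=0\}}q_0^2\,d\mu=0$. Since $c_0$ and $q_0$ are arbitrary, the second set is null.
\end{proof}

The lower bound \eqref{D3} on the damping enters in the next lemma.

\begin{lemma}\label{absorb}
The support of $\mu$ contains no nondiffractive point over $\Gamma$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the numbers $\eps$ of \eqref{D3} converge. Let $Y'$ be a compact subset of $\Gamma$, let $c=\min_{Y'}\theta>0$, and put $\delta=c\eps$. By \eqref{D3} and \eqref{diss},
\begin{equation}\label{mean}
\delta^{-1}\int_0^\delta\!\!\int_{Y'}|w|^2\,dy\,dx\to0 .
\end{equation}
If $\eps$ has a positive limit, this shows that $\mu$ vanishes near the points over $\Gamma$. So assume $\eps\to0$.

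Take $q\in\mathcal S$ supported over the interior of $Y'$, and put $m(x)=\|v\|^2+\|Rv\|^2$. By \eqref{kernel}, \eqref{basic} and \eqref{mean}, the mean of $m$ over $(0,\delta)$ tends to zero. We claim that there are intervals $I\subset(0,\delta)$, of length at most $2h$, on which the mean of $m$ and the supremum of $\|hv'\|$ tend to zero.

If $\delta\ge h$, divide $(0,\delta)$ into equal intervals of length between $h$ and $2h$. Let $I$ be one on which the mean of $m$ is least. Comparing $v'$ with a smooth average of $v'$ over $I$ and integrating by parts gives
\[
\sup_I\|hv'\|\le Ch^{-1}\int_I\|v\|\,dx+\int_I\|hv''\|\,dx .
\]
If $\delta<h$, take $I=(0,\delta)$. Since $\Gamma\subset Y_N$, \eqref{bc} gives
\[
\sup_I\|hv'\|\le Ch^{1/2}+\int_I\|hv''\|\,dx .
\]
In both cases \eqref{odev} shows that
\[
\int_I\|hv''\|\,dx\le h^{-1}\int_I\|Rv\|\,dx+\int\|QG\|\,dx+Ch^{1/2}\to0,
\]
and the claim follows.

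Choose $x_h\in I$ where $m$ does not exceed its mean over $I$. Then $E(x_h)\to0$. By \eqref{id1}, \eqref{mean} and lemma \ref{trace},
\[
|E(x_h)-E(0)|\le\int_0^\delta|\ip{R'v}v|\,dx+C\int\|QG\|\,dx+C\delta^{1/2}\to0 .
\]
So $E(0)\to0$. On the other hand \eqref{id1}, \eqref{Blim} and lemma \ref{small} give
\[
-E(0)=\int E'\,dx\to\int\big(q^2\partial_xr+\xi H_p(q^2)\big)d\mu=\int H_p(\xi q^2)\,d\mu .
\]
Together with lemma \ref{inv} and polarization, this shows that $\int H_p(q_0+\xi q_1)\,d\mu=0$ for all $q_0,q_1\in\mathcal S$ supported over $\Gamma$.

The polynomial approximation in the proof of lemma \ref{inv} now gives $\int H_pF\,d\mu=0$ for every smooth $F$ with compact support over $(-x_0,x_0)\times\Gamma$. There is no longer any restriction on $F$ at $x=0$. Thus $\mu$ is locally invariant there under the flow of $H_p$ in $T^*\widetilde M$. The integral curve through a point of $\supp\mu$ over $\Gamma$ stays in $\supp\mu$ for short times, and hence stays over $M$. Such a point is not nondiffractive.
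\end{proof}

\begin{lemma}\label{ray}
For every $T>0$ there is a ray, defined on $(0,T)$, that lies in $\supp\mu$.
\end{lemma}

\begin{proof}
Let $\iota$ embed $M$ in a Euclidean space. Let $Z_1,\dots,Z_k$ be smooth vector fields tangent to the boundary that generate all such fields over $C^\infty(M)$. For a covector $\zeta$ at a point $m$ of $M$ define
\[
\Phi(m,\zeta)=(\iota(m),\zeta(Z_1),\dots,\zeta(Z_k))\in\R^n .
\]
This map is an embedding over the interior. Near the boundary, $x$, $y$, $\eta$ and $\sigma=x\xi$ are locally smooth functions of $\Phi$. On $\Sigma$ it identifies only the pairs of transversal points with opposite $\xi$.

Define a bounded Borel vector field $\Xi$ on $\R^n$ by $\Xi\circ\Phi=H_p\Phi$ on $\Sigma\setminus\mathcal N$, and $\Xi=0$ off $\Phi(\Sigma\setminus\mathcal N)$. Lemma \ref{inv} applies to every smooth function of $\Phi$. With lemma \ref{null} it shows that $\operatorname{div}(\Xi\,\Phi_*\mu)=0$.

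The superposition principle \cite[Theorem 8.2.1]{AGS} applies to narrowly continuous probability solutions of the continuity equation with a bounded Borel velocity. It provides a probability measure on the absolutely continuous solutions of $\dot z=\Xi(z)$ on $[0,T]$ whose marginal at every time is $\Phi_*\mu$. By Fubini's theorem, one of these curves satisfies $z(t)\in\Phi(\supp\mu\setminus\mathcal N)$ for almost every $t$. By continuity it lies in $\Phi(\supp\mu)$ for every $t$. We show that its lift to $\Sigma$ is a ray.

Over the interior the lift is an integral curve of $H_p$. Near the boundary $x,y,\eta,\sigma$ and $r$ are Lipschitz functions of $t$, and almost everywhere
\[
\dot x=2\xi,\qquad\xi^2=r,\qquad\dot y=-\partial_\eta r,\qquad\dot\eta=\partial_yr,\qquad\dot\sigma=2r+x\partial_xr,\qquad\dot r=\dot x\,\partial_xr .
\]
In particular $y$ and $\eta$ are continuously differentiable. Suppose $x(t_0)=0$. There are four cases.

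If $r(t_0)>0$, then $\sigma$ is strictly increasing near $t_0$ and vanishes at $t_0$. So $x>0$ at nearby times, and $\xi=\sigma/x$ has the sign of $t-t_0$. This is an isolated transversal reflection.

If $r(t_0)=0$ and $\partial_xr>0$ at $t_0$, all nearby boundary points of $\Sigma$ belong to $\mathcal N$. So the zeros of $x$ near $t_0$ form a null set. Where $x>0$ we have $\ddot x=2\partial_xr>0$, so $x$ cannot be positive between two of these zeros. Hence $t_0$ is an isolated zero, and the lift is an integral curve of $H_p$ through $t_0$.

If $r(t_0)=0$ and $\partial_xr=0$ at $t_0$, then $|\dot r|\le2\sqrt r\,|\partial_xr|$ gives $|\xi|=\sqrt r=o(t-t_0)$, and so $x=o(t-t_0)$. The lift has derivative $H_p$ at $t_0$.

If $r(t_0)=0$ and $\partial_xr<0$ at $t_0$, integrate $\dot r=\dot x\,\partial_xr$ by parts. Near $t_0$ this gives $r+cx\le C|\int_{t_0}^tx\,ds|$ with $c>0$. Since $r\ge0$ and $x\ge0$, Gronwall's inequality shows that $x=\xi=0$ near $t_0$. The lift has derivative $H_p-(\partial_xr)\partial_\xi$ at $t_0$.

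Thus the lift is a ray. It lies in $\supp\mu$ away from the reflection times, and so do its one sided limits at those times.
\end{proof}

Take $T>T_0$ in lemma \ref{ray}. By hypothesis \ref{GCC} the resulting ray passes through a nondiffractive point over $\Gamma$, which contradicts lemma \ref{absorb}. This proves lemma \ref{high}, and with it theorem \ref{main}.

\section{Observability and the limit of vanishing thickness}\label{s:limit}

Theorem \ref{obs} follows by Haraux's comparison argument \cite{Haraux}. Choose $T$ with $e^{\pi-2\lambda T}\le1/2$. Let $u$ be an undamped solution and let $z$ solve \eqref{eq} with the same initial data $U$. Theorem \ref{main} and the energy identity give
\[
\tfrac12\|U\|_X^2\le2\int_0^T\!\!\int_Ma|z_t|^2 .
\]
The difference $u-z$ solves the undamped equation with zero data and source $az_t$. Its energy at time $T$ is
\[
2\re\int_0^T\!\!\int_Maz_t\,\overline{(u_t-z_t)}\ge0 .
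\]
By Cauchy's inequality $\iint a|z_t|^2\le\iint a|u_t|^2$, and theorem \ref{obs} is proved.

We next prove theorem \ref{conv}. By lemma \ref{forms} and \eqref{res1}, the resolvents $(1-A_{a_\eps})^{-1}$ converge in norm to that of the limit problem. The Trotter--Kato theorem gives $S_\eps(t)U\to S_0(t)U$ uniformly on bounded time intervals. Hence $S_0$ also satisfies the bound of theorem \ref{main}. This common bound controls large times, and theorem \ref{conv} follows.

Last we prove theorem \ref{attr}. Let $\eps_n\to0$, and let $U_n=(u_n,\partial_tu_n)$ be mild solutions on $\R$ bounded by $R$ in $X$. It suffices to find a subsequence of $U_n(0)$ that converges in $X$ to a point of $\mathcal K_0(R)$.

The functions $u_n$ are bounded in $V$ and uniformly Lipschitz in time with values in $L^2(M)$. The embedding $V\subset L^{2m}(M)$ is compact. So along a subsequence $u_n\to u$ in $C(I;L^{2m}(M))$ for every compact interval $I$. Consequently $f(u_n(s))\to f(u(s))$ in $L^2(M)$ for every $s$, with a bound independent of $n$ and $s$. Letting the initial time tend to $-\infty$ in Duhamel's formula gives
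\[
U_n(t)=\int_{-\infty}^tS_{\eps_n}(t-s)\big(0,f(u_n(s))\big)\,ds .
\]
By theorem \ref{main} the integrands are bounded by $Ce^{-\lambda(t-s)}$, and by theorem \ref{conv} they converge for each $s$. Therefore
\[
U_n(t)\to U(t):=\int_{-\infty}^tS_0(t-s)\big(0,f(u(s))\big)\,ds\qquad\hbox{in }X .
\]
The first component of $U$ is $u$, so $U$ is a mild solution of the limit problem on $\R$. It is bounded by $R$, so $U(0)\in\mathcal K_0(R)$. This proves theorem \ref{attr}.

\section{Conclusions}\label{s:concl}

Under the geometric control condition, a dissipative coating of thickness $\eps$ and strength $1/\eps$ is a faithful model of an impedance wall for large times:
\begin{itemize}
\item The energy decays exponentially at a rate bounded below independently of $\eps$.
\item Linear solutions converge uniformly for all positive times.
\item Bounded complete orbits of the subcritical semilinear equation converge, along subsequences, in the energy norm.
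\end{itemize}

Convergence of $a_\eps$ to a surface density is not enough for these conclusions, and a lower bound such as \eqref{D3} is needed at the wall itself. To see this, let $M$ be the unit disk with Neumann conditions, and let $\rho=\rho(s)$ tend to zero as $s\to0$. The normalized whispering gallery eigenfunctions $u_k$, with $Lu_k=\tau_k^2u_k$, concentrate on the circle. For each fixed $\eps$ we then have
\[
(A_{a_\eps}-i\tau_k)\big(u_k/(i\tau_k),u_k\big)=(0,-a_\eps u_k)\to0 .
\]
So there is no exponential decay for any $\eps$, although the limit problem is exponentially stable.

The rate $\lambda$ is obtained by contradiction and is not explicit. The tangential regularity \eqref{D2} is used only in lemma \ref{small}. It excludes coefficients $\gamma$ that jump to zero at the edge of $\Gamma$. That case and nonlinearities of critical growth are not treated here.

\end{document}
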